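\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{An unambiguous linear language whose complement is neither multiple context-free nor indexed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martynova and Okhotin (\emph{Inform.\ Comput.}, 2023)
found an unambiguous linear language with a non-context-free complement,
and asked whether unambiguous multiple context-free grammars are closed under complementation.
This paper constructs an unambiguous linear language
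whose complement is neither multiple context-free nor indexed,
and is not even generated by a context-free grammar walking on a guessed tree.
Hence, the answer to their question is negative.
For infinitely many $n$, the strings of length $n$ in this complement
require a context-free grammar of size $2^{\Omega(n)}$.
This raises the known lower bound on complementing unambiguous grammars for finite languages
from quasipolynomial to exponential.
On the other hand, for every unambiguous linear grammar with a centre marker,
the complement is proved to have a semilinear Parikh image.
\end{abstract}

\sloppy

\section{Introduction}

Deterministic context-free languages are closed under complementation,
whereas the complement of a linear language may encode the computations of a Turing machine.
Unambiguous grammars stand between determinism and unrestricted nondeterminism,
and it is natural to ask what kind of grammar is needed to describe their complements.
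This paper shows that the classical extensions of context-free grammars
by tuples of strings and by stacks of indices are insufficient,
even if the original grammar is linear.

The first unambiguous language with a non-context-free complement,
a subset of $a^*b^*c^*d^*$,
is due to Hibbard and Ullian~\cite{HU}.
Martynova and Okhotin~\cite{MO} obtained an unambiguous \emph{linear} witness,
contained in $a_1^* \ldots a_9^*$.
They left open the closure under complementation
for the unambiguous subclass of the \emph{multiple context-free grammars}~\cite{Seki}.
No witness contained in $a_1^* \ldots a_k^*$ can settle that problem.
Indeed, its complement within this set is described by a semilinear set of exponents~\cite{GS},
and therefore has a multiple context-free grammar with one component per letter.

The quantitative version of the problem,
the cost of complementing an unambiguous grammar for a finite language,
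was raised by Mengel and Vinall-Smeeth~\cite{MV}.
Arenas et al.~\cite[Thm.~1.4]{Arenas} have recently proved a lower bound of $2^{\Omega(\log^2 n)}$
for grammars of size $n$, which holds already for unambiguous finite automata.
They also used expanders and rectangle covers to get an exponential bound on negating d-DNNF circuits;
unlike grammars, such circuits may read their input in any order.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
& Language & Complement \\
\hline
\cite{HU} & unambiguous & not context-free \\
\cite{MO} & unambiguous linear & not context-free \\
Theorem~\ref{main} & unambiguous linear & not multiple context-free, not indexed \\
\hline
\cite{Arenas} & unambiguous automaton, size $n$ & grammar size $2^{\Omega(\log^2 n)}$ \\
Theorem~\ref{size} & unambiguous linear, size $O(n)$ & grammar size $2^{\Theta(n)}$ \\
\hline
\end{tabular}
\caption{Complements of unambiguous languages. The last two rows concern finite languages.}
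\label{t:results}
\end{table}

Both lines of results are strengthened here using a single witness language,
see Table~\ref{t:results}.
As in the paper of Martynova and Okhotin~\cite{MO},
the witness is a disjoint union of languages defined by nested comparisons.
The argument about its complement is different:
linear sets are replaced by counting,
in the tradition of the interchange lemma of Ogden et al.~\cite{ORW}
and of rectangle covers~\cite{MV,Arenas}.
The complement is shown to require exponentially many rectangles (Section~\ref{s:result}),
while subexponentially many suffice for every language in a family
that includes the multiple context-free and the indexed languages (Section~\ref{s:cover}).

One might hope to go further and obtain a complement with a non-semilinear Parikh image.
Section~\ref{s:parikh} proves this impossible
for linear grammars with a centre marker, such as the one constructed here.

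\section{Grammars and rectangles}

Unless qualified, a \emph{grammar} is a context-free grammar,
and its size is the total length of its rules.
It is \emph{linear} if no right-hand side has more than one nonterminal,
and \emph{unambiguous} if no string has two parse trees.
The empty string is denoted by $\epsilon$, and $v^R$ is the reversal of $v$.

The negative result is proved for the following model.
It is a grammar notation for the yields of the outputs
of nondeterministic tree-walking tree transducers, see Engelfriet et al.~\cite{EIM}.

\begin{definition}
A \emph{tree-walking grammar} $G$ has finite sets
of terminals $\Sigma$, nonterminals $N$ and labels $\Lambda$,
and an initial symbol $S \in N$.
It specifies the labels allowed at the root of a tree,
and, for each label, finitely many allowed sequences of labels of children.
Finite ordered trees that obey these restrictions are called \emph{admissible}.
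Finally, it has finitely many rules $(A, \lambda) \to \alpha$,
where $A \in N$, $\lambda \in \Lambda$,
and $\alpha$ is a string of terminals and pairs $(B, d)$,
with $B \in N$ and $d \in \{\uparrow, 0, 1, 2, \ldots\}$.

An admissible tree $t$ gives rise to a context-free grammar $G_t$
with nonterminals $A_v$, for all $A \in N$ and all vertices $v$ of $t$.
If $v$ is labelled with $\lambda$, then each rule $(A, \lambda) \to \alpha$
yields a rule for $A_v$, in which every pair $(B, d)$ is replaced with $B_{v'}$.
Here $v'$ is the parent of $v$ if $d={\uparrow}$,
is $v$ itself if $d=0$, and is the $d$-th child of $v$ otherwise;
the rule is omitted if some such vertex does not exist.
The initial symbol of $G_t$ is $S$ at the root,
and $L(G)$ is the union of $L(G_t)$ over all admissible $t$.
\end{definition}

By adding nonterminals, every right-hand side can be brought
to one of the forms $(B,0)(C,0)$, $(B,d)$, $a$ or $\epsilon$, with $a \in \Sigma$.
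This is called the \emph{normal form}.

Every multiple context-free grammar,
even with copying allowed (a \emph{parallel} one~\cite{Seki}),
is simulated by a tree-walking grammar.
The admissible trees are its derivation trees, labelled with rules,
and a nonterminal $C_i$ generates the $i$-th component of the tuple at the current vertex.
The rule for $C_i$ is the expression for that component,
with the $k$-th component of the $d$-th argument written as $(C_k, d)$.

Every indexed grammar~\cite{Aho} is simulated as well.
In an admissible tree, each vertex has either no children or one child for each index symbol,
so that vertices represent stacks.
Pushing is a move to a child, and popping is a move to the parent that checks the current label.

All these grammars will be analyzed using the following measure.

\begin{definition}
Let the set of positions $\{1, \ldots, n\}$ be partitioned into classes.
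A string $w \in \Sigma^n$ is a \emph{hybrid} of a set $R \subseteq \Sigma^n$
if, for every class, some string in $R$ agrees with $w$ on that class.
The set $R$ is a \emph{$\delta$-rectangle}
if, for some partition into classes of size at most $\delta n$,
it contains all its hybrids.
For $K \subseteq \Sigma^*$, $0<\delta \leqslant 1$ and $n \geqslant 1/\delta$,
let $\rho_\delta(K, n)$ be the least number of $\delta$-rectangles
whose union is $K \cap \Sigma^n$.
Different rectangles may use different partitions.
\end{definition}

The lower bound on this measure relies on the monotone expanders
of Bourgain and Yehudayoff~\cite{BY}.
A matching between two linearly ordered sets is \emph{monotone} if it preserves the order.

\begin{oldtheorem}[Dujmovi\'c, Sidiropoulos and Wood {\cite[Thm.~2]{DSW}}]\label{expanders}
There is a constant $\gamma>0$ such that, for infinitely many $m$,
there is a bipartite graph with two ordered sides of $m$ vertices each,
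which is a union of three monotone matchings,
and in which every set of $k \leqslant m/2$ left vertices has at least $(1+\gamma)k$ neighbours.
\end{oldtheorem}

\section{The non-closure result}\label{s:result}

Let $\Gamma=\{0, 1, \epsilon\}^3$ be an alphabet of 27 letters,
and let $h_1, h_2, h_3 \colon \Gamma^* \to \{0,1\}^*$ be the homomorphisms
that map each letter to its first, second and third component.
The witness language is defined over $\Sigma=\Gamma \cup \{\#, \$\}$.
For a certain constant $r$, all its strings are of the form
\begin{equation}\label{form}
	u_1 \# u_2 \# \ldots u_r \# \, \$ \, \# v_r^R \ldots \# v_2^R \# v_1^R,
	\qquad \text{with } u_j, v_j \in \Gamma^*.
\end{equation}
The pair $(u_j, v_j)$ is the $j$-th \emph{layer}.
For $i \in \{1,2,3\}$, this layer \emph{passes test $i$} if $h_i(u_j)=h_i(v_j)$,
and \emph{fails} it otherwise.

A linear grammar can carry out one test in each layer.
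Accordingly, define a \emph{pattern} as a set of requirements, at most one per layer,
each saying that a certain test is passed (a positive requirement)
or failed (a negative requirement).
Two patterns \emph{conflict} if, in some layer, they require opposite outcomes of the same test.
A \emph{choice} is a function $\chi$ that selects one test in every layer.
A pattern \emph{fits} $\chi$ if all its negative requirements
refer to tests selected by $\chi$.

The plan is to show that any grammar for the complement
lets some test fail in each layer, independently of the other layers.
There is no control over which tests these are,
and hence a pattern is needed for every choice.
The construction below adapts the almost-hittable hypergraphs of Balodis et al.~\cite{Balodis}
and, in its last step, the cheat sheets of Aaronson et al.~\cite{ABK}.

\begin{lemma}\label{patterns}
For some number of layers $r$, there is a set $\Pi$ of pairwise conflicting patterns,
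each with at least one negative requirement,
such that every choice is fit by some pattern in $\Pi$.
\end{lemma}
\begin{proof}
First, take 30 layers $(s, X)$,
where $s \in \{0,1,2\}$ and $X$ is a three-element subset of $\{1, \ldots, 5\}$.
Name the three tests in the layer $(s,X)$ by the elements of $X$.
For a choice $\chi$, call $e \in \{1, \ldots, 5\}$ \emph{$s$-chosen} if $\chi(s,X)=e$ for some $X$.
For each $s$, at most two elements are not $s$-chosen,
because any three elements form a set $X$.
Define two patterns that fit $\chi$.
\begin{itemize}
\item
	Pick an element $e$ that is both 1-chosen and 2-chosen,
	with $\chi(1,X_1)=\chi(2,X_2)=e$.
	The pattern $\alpha(\chi)$ requires test $e$ to be failed in the layers $(1,X_1)$ and $(2,X_2)$,
	and to be passed in all layers $(0,X)$ with $e \in X$.
\item
	Pick $e_1$ and $e_2$ so that all other elements are 0-chosen.
	The pattern $\beta(\chi)$ requires test $\chi(0,X)$ to be failed in every layer $(0,X)$.
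	For $s \in \{1,2\}$, it requires test $e_s$ to be passed in all layers $(s,X)$ with $e_s \in X$.
\end{itemize}
For any two choices $\chi$ and $\chi'$, the patterns $\alpha(\chi)$ and $\beta(\chi')$ conflict.
Indeed, if the element $e$ of $\alpha(\chi)$ is 0-chosen by $\chi'$,
then they conflict in a layer $(0,X)$ with $\chi'(0,X)=e$.
Otherwise, $e$ is one of the elements $e_s$ of $\beta(\chi')$,
and they conflict in the layer $(s,X_s)$.

Next, take two copies of these layers.
A choice is now a pair $\chi=(\chi', \chi'')$, and it is fit by the three patterns
\[
	\pi_1(\chi)=\alpha(\chi'), \qquad
	\pi_2(\chi)=\beta(\chi') \cup \alpha(\chi''), \qquad
	\pi_3(\chi)=\beta(\chi') \cup \beta(\chi'').
\]
Patterns with different subscripts conflict, whatever their arguments are.

Finally, let $\chi_1, \ldots, \chi_q$ be all choices on these 60 layers, and add $q$ new layers.
For $i \in \{1,2,3\}$ and $1 \leqslant p \leqslant q$,
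let $\pi_{i,p}$ extend $\pi_i(\chi_p)$ by requiring test $i$
to be passed in the first $p-1$ new layers and failed in the $p$-th one.
Let $\Pi$ consist of all $\pi_{i,p}$.
Two of these patterns conflict in an old layer if they have different $i$,
and in a new layer otherwise.
Given a choice on all layers,
let $\chi_p$ be its restriction to the old layers,
and let $i$ be its value on the $p$-th new layer.
Then $\pi_{i,p}$ fits this choice.
\end{proof}

Let $L$ be the set of all strings \eqref{form} that satisfy some pattern in $\Pi$,
and let $\overline{L}=\Sigma^* \setminus L$.

\begin{theorem}\label{main}
The language $L$ has an unambiguous linear grammar,
while $\overline{L}$ has no tree-walking grammar.
In particular, $\overline{L}$ is neither (parallel) multiple context-free nor indexed.
\end{theorem}

\begin{corollary}
No family that contains the unambiguous linear languages
and is contained in the tree-walking languages is closed under complementation.
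This applies to unambiguous multiple context-free grammars,
of any fixed or of unbounded dimension,
and to unambiguous indexed grammars.
\end{corollary}

The grammar for $L$ has separate nonterminals for each pattern and each layer.
Let $I$ be the initial nonterminal of the next layer;
for the last layer, $I$ has the only rule $I \to \$$.
A layer without a requirement starts with $F$.
In the following rules, $c$ ranges over $\Gamma$.
\[
	F \to cF \mid F', \qquad F' \to F'c \mid \#I\#, \qquad H \to cH \mid \#I\#.
\]
A layer that must pass test $i$ starts with $E$, and a layer that must fail it starts with $D$.
Below, $x$ ranges over the letters erased by $h_i$,
and $a, a', b$ range over the other letters, subject to $h_i(a)=h_i(a') \neq h_i(b)$.
\begin{align*}
	E &\to xE \mid E', & E' &\to E'x \mid aEa' \mid \#I\#, \\
	D &\to xD \mid D', & D' &\to D'x \mid aDa' \mid aFb \mid aH \mid F'b.
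\end{align*}
These rules skip the erased letters, first on the left and then on the right,
and compare the next two bits.
The last three rules for $D'$ handle a mismatch, the end of $v_j$, and the end of $u_j$.
The rule to be applied is always determined by the first and the last symbol of the string to be generated,
so the grammar for each pattern is unambiguous.
Conflicting patterns define disjoint languages,
and hence the union of these grammars is unambiguous too.

The rest of Theorem~\ref{main} is immediate from the next two lemmas.

\begin{lemma}\label{lower}
There are $\delta, \eta>0$ such that $\rho_\delta(\overline{L}, n) > 2^{\eta n}$ for infinitely many $n$.
\end{lemma}

\begin{lemma}\label{upper}
If $K$ is defined by a tree-walking grammar, $0<\delta \leqslant 1$ and $\eta>0$,
then $\rho_\delta(K, n) \leqslant 2^{\eta n}$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lower}]
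Take a graph from Theorem~\ref{expanders} with a large $m$,
and partition its edges into monotone matchings $M_1, M_2, M_3$.
Put
\[
	n=2rm+2r+1 \leqslant 5rm, \qquad \delta=\frac{1}{10r}, \qquad \eta=\frac{\gamma}{10r \cdot 2^r}.
\]
Suppose that $\overline{L} \cap \Sigma^n$ is a union of at most $2^{\eta n}$ $\delta$-rectangles.

Let $x$ be a labelling of the edges with bits.
Represent each vertex by the letter whose $i$-th component
is the label of its edge in $M_i$, or $\epsilon$ if there is no such edge.
The two sides of the graph then spell strings $u(x), v(x) \in \Gamma^m$.
By monotonicity, $h_i(u(x))$ and $h_i(v(x))$ list the labels of $M_i$ in the same order,
so this pair passes all tests.
Let $w(x_1, \ldots, x_r)$ be the string \eqref{form} with the layers $(u(x_j), v(x_j))$.
It is in $\overline{L} \cap \Sigma^n$, because every pattern has a negative requirement.

One of the rectangles, $R \subseteq \overline{L}$,
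contains a fraction of at least $2^{-\eta n}$ of these strings.
Fix its partition, and identify the positions in each layer with the vertices of the graph.
An edge is \emph{cut} in a layer if its ends lie in different classes.

\begin{claim}\label{cut}
In each layer, at least $\gamma m$ edges are cut.
\end{claim}
\begin{proof}
Let a class contain $k$ left and $k'$ right vertices of this layer.
Since $k \leqslant \delta n \leqslant m/2$,
at least $(1+\gamma)k-k'$ cut edges have their left ends in this class.
The sum over all classes is $(1+\gamma)m-m$.
\end{proof}

By averaging, the labels of all uncut edges in all layers can be fixed
so that $R$ still contains a fraction $p \geqslant 2^{-\eta n}$ of the remaining strings.
Let $V_j$ be the set of remaining labellings of the $j$-th layer.
By Claim~\ref{cut}, $|V_j| \geqslant 2^{\gamma m}$.
The next claim is an instance of the box theorem of Erd\H{o}s~\cite{Erdos}.

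\begin{claim}\label{box}
There are $x_j \neq y_j$ in $V_j$, for $1 \leqslant j \leqslant r$,
such that $w(z_1, \ldots, z_r) \in R$ whenever $z_j \in \{x_j, y_j\}$ for all $j$.
\end{claim}
\begin{proof}
Pick all $x_j, y_j \in V_j$ uniformly and independently.
Let $p_k$ be the probability that $R$ contains all strings $w(z_1, \ldots, z_k, x_{k+1}, \ldots, x_r)$
with $z_j \in \{x_j, y_j\}$.
Once all variables except $x_k$ and $y_k$ are fixed,
this event is the conjunction of two independent and equally likely events,
one for $z_k=x_k$ and one for $z_k=y_k$.
The first of them is the event that defines $p_{k-1}$.
By the Cauchy--Schwarz inequality, $p_k \geqslant p_{k-1}^2$,
and thus $p_r \geqslant p^{2^r} \geqslant 2^{-\gamma m/2}$.
The probability that $x_j=y_j$ for some $j$ is at most $r 2^{-\gamma m}$,
which is smaller for large $m$.
\end{proof}

For each $j$, the labellings $x_j$ and $y_j$ differ on some cut edge $e_j$.
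Let $C_j$ be the class of its left end,
and define a choice $\chi$ by $e_j \in M_{\chi(j)}$.
By Lemma~\ref{patterns}, some $\pi \in \Pi$ fits $\chi$.
Let $J$ be the set of layers in which $\pi$ has negative requirements.
Let $w'$ be the string that agrees, on each class $C$, with $w(z_1, \ldots, z_r)$,
where $z_j=y_j$ if $j \in J$ and $C_j=C$, and $z_j=x_j$ otherwise.
By Claim~\ref{box}, $w'$ is a hybrid of $R$, and so $w' \in \overline{L}$.

The separators and the empty components of letters are placed in $w'$
exactly as in $w(x_1, \ldots, x_r)$.
A layer $j \notin J$ of $w'$ equals $(u(x_j), v(x_j))$, and passes all tests.
In a layer $j \in J$, the left end of $e_j$ carries the label from $y_j$,
and its right end carries the label from $x_j$.
Therefore, this layer fails test $\chi(j)$.
Altogether, $w'$ satisfies $\pi$ and belongs to $L$, a contradiction.
\end{proof}

\section{Covering a language with rectangles}\label{s:cover}

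To prove Lemma~\ref{upper}, the guessed tree is divided into a bounded number of regions,
which are then exchanged between different strings.
The difficulty is that a parse may cross the borders of the regions arbitrarily often.
It turns out that only a few crossings need to be recorded,
since the others serve to generate short strings.

\begin{proof}[Proof of Lemma~\ref{upper}]
Let $K=L(G)$, with $G$ in the normal form.
Let $\ell$ be a large integer, to be chosen independently of $n$, and let $n \geqslant 2\ell/\delta$.
Each string $w \in K \cap \Sigma^n$ will be given a \emph{signature}.
Fix an admissible tree $t$ and a parse tree $T$ of $w$ in $G_t$.
The word \emph{vertex} refers to $t$, and \emph{node} means a nonterminal node of $T$.
A node labelled with $A_v$ is \emph{located} at $v$.
Each node has at most two children, and letters are emitted only by childless nodes, at most one by each.
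A node counts as its own ancestor.

\medskip\noindent\emph{Pivots.}
Repeatedly select a lowest node whose remaining subtree emits at least $\ell$ letters, and delete this subtree.
At most $n/\ell$ nodes are selected, and each deleted subtree emits fewer than $2\ell$ letters.
The selected nodes, their lowest common ancestors and the root are called \emph{pivots};
there are at most $2n/\ell+1 \leqslant 3n/\ell$ of them.
The nodes with the same nearest pivot ancestor form a \emph{chunk}.
Every chunk emits fewer than $2\ell$ letters.

\medskip\noindent\emph{Regions.}
Similarly, repeatedly select a lowest vertex of $t$
with more than $\delta n/(4\ell)$ pivots located in its remaining subtree, and delete this subtree.
Let $Z$ consist of the selected vertices and the root, so that $|Z| \leqslant 12/\delta+1$.
The connected components $Q_1, \ldots, Q_s$ of $t - Z$ are called \emph{regions}.
At most $\delta n/(4\ell)$ pivots are located in each region.
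The top vertex of a region is a child of a vertex in $Z$,
and hence $s$ is bounded in terms of $G$ and $\delta$.

Number the vertices in $Z$, and identify them with their numbers.
The \emph{frame} of $t$ lists the labels of these vertices;
their children, in order, each described by its label and by its own number or that of its region;
and, for each region, the vertices of $Z$ whose parents lie in it.
Given several trees with the same frame, one can assemble a new tree
by taking each region, along with its edges to $Z$, from any one of them.
The result is admissible and has the same frame.

Let $R_i$, for $1 \leqslant i \leqslant s$, be the set of rules of $G_t$ that mention a vertex of $Q_i$,
and let $R_0$ be the set of all other rules.
A rule mentions one vertex or two adjacent ones, so these sets are disjoint.
In an assembled tree, $R_0$ is determined by the frame,
and each $R_i$ is inherited together with $Q_i$.

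A \emph{statement} is an expression $A_z \to \alpha$,
where $z \in Z$ and $\alpha$ is a string of at most $2\ell+1$ symbols,
each a terminal or a nonterminal $B_{z'}$ with $z' \in Z$.
It is \emph{true} if $A_z$ derives $\alpha$ in $G_t$.
For a set of statements $\Phi$, let $\cl_i(\Phi)$ be the set of statements
derivable using the rules in $R_i$ and the elements of $\Phi$ as extra rules.

\begin{claim}\label{truth}
The true statements form the least set $\Phi$
with $\cl_i(\Phi) \subseteq \Phi$ for all $i \in \{0, \ldots, s\}$.
\end{claim}
\begin{proof}
The set of true statements has this property.
Conversely, let $\Phi$ have it, and use induction on the size of a derivation tree of a true statement $A_z \to \alpha$.
Cut this tree at the topmost non-root nodes located in $Z$.
The subtrees cut off derive substrings of $\alpha$,
so they prove statements, which are in $\Phi$ by induction.
The top part uses rules from a single set $R_i$.
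Hence, the given statement is in $\cl_i(\Phi)$.
\end{proof}

\noindent\emph{Fragments.}
The \emph{trunk} of $T$ is the set of all ancestors of pivots.
It branches only at pivots, and is a union of \emph{segments},
that is, paths joining a pivot to the nearest pivot strictly above it, both ends included.
Mark the root of $T$, and, on each segment, mark the first and the last node located in $Z$, if there are any.
At most $6n/\ell$ nodes are marked, among them all pivots located in $Z$.

The \emph{fragment} of a marked node $x$ consists of the nodes whose nearest marked ancestor is $x$.
Its \emph{holes} are the marked nodes whose parents belong to it.
A fragment is a derivation
\begin{equation}\label{fragment}
	A_z \Longrightarrow^* w_0 B^1_{z_1} w_1 \ldots B^q_{z_q} w_q,
\end{equation}
where $z, z_1, \ldots, z_q \in Z$, the nonterminals on the right label the holes, and $w_0, \ldots, w_q \in \Sigma^*$.
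A fragment is \emph{large} if it contains an unmarked pivot, and \emph{small} otherwise.

\begin{claim}\label{fragments}
For a small fragment, \eqref{fragment} is a true statement with fewer than $2\ell$ letters.
For a large fragment, all its unmarked pivots are located in one region $Q_i$,
and \eqref{fragment} is derivable using $R_i$ and true statements.
\end{claim}
\begin{proof}
A small fragment contains no pivots, except possibly its top node $x$, and so it lies within one chunk.
Inside it, the trunk can branch only at $x$, and hence there are at most two holes.

Let the fragment of $x$ contain an unmarked pivot $y$, located in $Q_i$.
Let $U$ be the maximal connected set of trunk nodes that contains $y$ and is located outside $Z$.
All nodes of $U$ are unmarked and located in $Q_i$.
Every trunk node $x' \notin U$ adjacent to $U$ is marked.
To see this, let $y' \in U$ be the first pivot after $x'$ on the path from $x'$ to $y$.
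Then $x'$ lies on a segment with the end $y'$,
and, among the nodes of this segment located in $Z$, it is the nearest to $y'$.

In particular, the parent of the top node of $U$ is marked, and thus it is $x$.
The rule applied at $x$ changes the location, so $x$ has no other children.
Therefore, the fragment consists of $x$, $U$, and the subtrees that hang from $U$ outside the trunk.
Each of these subtrees has no pivots, and so emits fewer than $2\ell$ letters.
Cut them at their topmost nodes located in $Z$.
The parts cut off prove true statements, and the rest of the fragment uses only $R_i$.
\end{proof}

Assign each large fragment to its region, and partition the positions of $w$ as follows.
The letters of each small fragment form a class, of size less than $2\ell \leqslant \delta n$.
The letters of all large fragments assigned to $Q_i$ form a class $C_i$.
A fragment with $k \geqslant 1$ unmarked pivots meets at most $k+1$ chunks,
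and so emits at most $4\ell k$ letters.
Hence, $|C_i| \leqslant \delta n$.

\medskip\noindent\emph{Signatures.}
The \emph{outline} of $w$ is obtained by enclosing the yield of every marked node in brackets,
and then replacing every letter with a dot.
Each opening bracket is labelled with the nonterminal $A_z$ of the node,
and with the number of the region of its fragment, or with 0 if the fragment is small.
The outline determines the partition and the tree of fragments.
For each fragment, it also determines the nonterminals in \eqref{fragment} and the positions of $w_0, \ldots, w_q$.
The signature of $w$ consists of the frame, the operators $\cl_0, \ldots, \cl_s$, and the outline.

\begin{claim}\label{hybrid}
Every hybrid $w'$ of the set of strings with a given signature is in $K$.
\end{claim}
\begin{proof}
For each class, including the empty ones,
choose a string with this signature that agrees with $w'$ on that class.
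Assemble a tree $t'$ by taking each $Q_i$ from the tree of the string chosen for $C_i$.
It has the same operators $\cl_i$ as the trees of all chosen strings,
and, by Claim~\ref{truth}, the same true statements.

For each fragment in the outline, consider the derivation \eqref{fragment}
in the parse of the string chosen for its class.
Its letters are those of $w'$.
By Claim~\ref{fragments}, it can be carried out in $G_{t'}$:
it needs only true statements and, for a large fragment, the rules $R_i$ inherited by $t'$.
Composing these derivations according to the outline gives a derivation of $w'$ in $G_{t'}$.
\end{proof}

The set of hybrids in Claim~\ref{hybrid} is a $\delta$-rectangle,
and thus $\rho_\delta(K,n)$ does not exceed the number of signatures.
An outline has $n$ dots and at most $b=\lfloor 12n/\ell \rfloor$ brackets of $\kappa$ kinds,
where $\kappa$ depends only on $G$ and $\delta$.
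So the number of outlines is at most
\[
	\binom{n+b}{b}(\kappa+1)^b = 2^{O(n \log \ell/\ell)},
\]
with the implied constant independent of $\ell$.
Choose $\ell$ so that this is at most $2^{\eta n/2}$.
The number of possible frames and operators is then bounded independently of $n$,
and there are at most $2^{\eta n}$ signatures for large $n$.
\end{proof}

This completes the proof of Theorem~\ref{main}.
The theorem also holds over a two-letter alphabet: it suffices to encode each letter of $\Sigma$ by five bits.
A tree-walking grammar for the new complement would yield one for $\overline{L}$
by the usual triple construction with the decoding transducer,
which does not affect the moves on the tree.

For context-free grammars, the pivots alone give a quantitative result.

\begin{theorem}\label{size}
The language $L \cap \Sigma^n$ has an unambiguous linear grammar of size $O(n)$.
For infinitely many $n$, every context-free grammar for $\Sigma^n \setminus L$ has size $2^{\Omega(n)}$.
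\end{theorem}
\begin{proof}
For the first part, annotate each nonterminal of the grammar for $L$
with the length of the string to be generated.

Let $\Sigma^n \setminus L$ have a grammar of size $g$.
Then it has one with $O(g)$ nonterminals
and with right-hand sides of the forms $BC$, $B$, $a$ and $\epsilon$.
Take $\delta$ and $\eta$ from Lemma~\ref{lower},
and select pivots in a parse tree of each string as above, with $\ell=\lfloor \delta n/2 \rfloor$.
There are $O(1)$ pivots, and the chunks partition the positions into classes of size at most $\delta n$.
Let the signature be the tree of pivots, with their nonterminals and the boundaries of their yields.
There are $(gn)^{O(1)}$ signatures,
and parse trees with the same signature can exchange their corresponding chunks.
Hence, $2^{\eta n} < \rho_\delta(\overline{L},n) \leqslant (gn)^{O(1)}$ for infinitely many $n$.
\end{proof}

The bound is optimal up to the constant in the exponent,
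since every subset of $\Sigma^n$ has a grammar of size $2^{O(n)}$.

\section{The Parikh image of the complement}\label{s:parikh}

Let $\psi(w)$ be the vector of the numbers of occurrences of letters in $w$.
A set of vectors is \emph{semilinear} if it is a finite union of sets
$\alpha+\mathbb{N}\beta_1+\ldots+\mathbb{N}\beta_k$ with non-negative integer vectors $\alpha, \beta_i$.
A linear grammar over $\Delta \cup \{\$\}$ has a \emph{centre marker}
if its rules are of the forms $A \to uBv$, with $u, v \in \Delta^*$, and $A \to \$$.
The grammar for $L$ is of this kind.

\begin{theorem}\label{parikh}
If $G$ is an unambiguous linear grammar with a centre marker,
then the complement of $L(G)$ has a semilinear Parikh image.
\end{theorem}

The proof uses Shirshov's height theorem,
which was applied to supports of rational series in a similar way by Restivo and Reutenauer~\cite{RR}.

\begin{oldtheorem}[Shirshov~\cite{Shirshov}, see also~\cite{RR}]\label{height}
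For every finite ordered alphabet and every $d$, there is a language $W=w_1^* \ldots w_h^*$
such that every string outside $W$ has a factorization $x y_1 \ldots y_d z$
in which each non-identical permutation of $y_1, \ldots, y_d$ gives a lexicographically smaller string.
\end{oldtheorem}

\begin{proof}[Proof of Theorem~\ref{parikh}]
The strings outside $\Delta^* \$ \Delta^*$ form a regular language,
so it is enough to consider $K=\Delta^* \$ \Delta^* \setminus L(G)$.

\begin{claim}\label{side}
For every regular $V \subseteq \Delta^*$, there is $W=w_1^* \ldots w_h^* \subseteq \Delta^*$
with $\psi(K \cap \Delta^* \$ V)=\psi(K \cap W \$ V)$.
\end{claim}
\begin{proof}
Both $\Delta^* \$ V$ and $L(G) \cap \Delta^* \$ V$ have unambiguous grammars
with rules of the forms $A \to aB$, $A \to Ba$ and $A \to \$$.
Take their disjoint union, with $k$ nonterminals.
Let $P_a$ and $Q_a$ be the zero-one $k \times k$ matrices of the rules $A \to aB$ and $A \to Ba$, respectively,
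and let $e$ be the column vector of the rules $A \to \$$.
Let the row vector $\lambda$ have $1$ at the first initial symbol, $-1$ at the second one, and zeroes elsewhere.
Over the ring of integer power series in commuting variables $\xi_a$, with $a \in \Delta$,
put $M=\sum_{j \geqslant 0} (\sum_a \xi_a Q_a)^j$,
and define a homomorphism from $\Delta^*$ to matrices by $\mu(a)=MP_a$.
Counting derivations and using unambiguity, one obtains
\begin{equation}\label{series}
	\lambda \, \mu(u) M e = \sum_{v \in V \colon u\$v \in K} \xi^{\psi(v)}.
\end{equation}

By the Amitsur--Levitzki theorem~\cite{AL}, any $2k$ matrices of order $k$ over a commutative ring satisfy
$\sum_\sigma \mathrm{sgn}(\sigma) X_{\sigma(1)} \ldots X_{\sigma(2k)}=0$.
Take $W$ from Theorem~\ref{height} for $d=2k$.
For $u \notin W$, this identity expresses $\mu(u)$ through the images
of lexicographically smaller strings with the same Parikh vector.
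By induction, every $\mu(u)$ is an integer linear combination
of matrices $\mu(u')$ with $u' \in W$ and $\psi(u')=\psi(u)$.

If $u\$v \in K$ and $v \in V$, then $\xi^{\psi(v)}$ has a non-zero coefficient in \eqref{series}.
The same must hold for one of these strings $u'$.
Hence, $u'\$v' \in K$ for some $v' \in V$ with $\psi(v')=\psi(v)$.
\end{proof}

Claim~\ref{side} with $V=\Delta^*$ gives $\psi(K)=\psi(K \cap W \$ \Delta^*)$.
Its mirror image, applied with the regular language $W$ on the left,
gives $\psi(K)=\psi(K \cap W \$ W')$ for some $W'=w_{h+1}^* \ldots w_f^*$.
By the results of Ginsburg and Spanier~\cite{GS}, the set of all $(i_1, \ldots, i_f)$ with
$w_1^{i_1} \ldots w_h^{i_h} \$ w_{h+1}^{i_{h+1}} \ldots w_f^{i_f} \in L(G)$
is semilinear, and so is its complement.
The set $\psi(K)$ is an affine image of that complement.
\end{proof}

\section{Conclusion}

Complements of unambiguous linear languages
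are out of reach of multiple context-free and indexed grammars.
The result cannot be extended to conjunctive grammars,
because the linear conjunctive languages contain the linear ones
and are closed under complementation~\cite{Okhotin}.

Two questions are not settled here.
The first is whether the complement can lie outside the entire hierarchy of higher-order grammars.
The indexed languages form its second level,
and the proof of Lemma~\ref{upper} does not cover the higher ones.
The second is whether Theorem~\ref{parikh} holds without a centre marker,
or even for all unambiguous grammars.

\begin{thebibliography}{99}
\small

\bibitem{ABK} S. Aaronson, S. Ben-David, R. Kothari,
``Separations in query complexity using cheat sheets'', \emph{STOC 2016}.

\bibitem{Aho} A. V. Aho,
``Indexed grammars---an extension of context-free grammars'', \emph{J. ACM}, 15 (1968).

\bibitem{AL} S. A. Amitsur, J. Levitzki,
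``Minimal identities for algebras'', \emph{Proc. AMS}, 1 (1950).

\bibitem{Arenas} M. Arenas, O. Broadrick, V. Liew, G. Van den Broeck,
``d-DNNF is not polynomially closed under negation'', arXiv:2612.32138 (2026).

\bibitem{Balodis} K. Balodis, S. Ben-David, M. G\"o\"os, S. Jain, R. Kothari,
``Unambiguous DNFs and Alon--Saks--Seymour'', \emph{FOCS 2021}.

\bibitem{BY} J. Bourgain, A. Yehudayoff,
``Expansion in $\mathrm{SL}_2(\mathbb{R})$ and monotone expanders'', \emph{Geom. Funct. Anal.}, 23 (2013).

\bibitem{DSW} V. Dujmovi\'c, A. Sidiropoulos, D. R. Wood,
``Layouts of expander graphs'', \emph{Chicago J. Theoret. Comput. Sci.} (2016), arXiv:1501.05020.

\bibitem{EIM} J. Engelfriet, K. Inaba, S. Maneth,
``Linear-bounded composition of tree-walking tree transducers: linear size increase and complexity'',
\emph{Acta Informatica}, 58 (2021).

\bibitem{Erdos} P. Erd\H{o}s,
``On extremal problems of graphs and generalized graphs'', \emph{Israel J. Math.}, 2 (1964).

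\bibitem{GS} S. Ginsburg, E. H. Spanier,
``Bounded ALGOL-like languages'', \emph{Trans. AMS}, 113 (1964).

\bibitem{HU} T. N. Hibbard, J. Ullian,
``The independence of inherent ambiguity from complementedness among context-free languages'',
\emph{J. ACM}, 13 (1966).

\bibitem{MO} O. Martynova, A. Okhotin,
``Non-closure under complementation for unambiguous linear grammars'',
\emph{Inform. Comput.}, 292 (2023), 105031.

\bibitem{MV} S. Mengel, H. Vinall-Smeeth,
``A lower bound on unambiguous context free grammars via communication complexity'',
\emph{Proc. ACM Manag. Data}, 3:2 (2025), article 88.

\bibitem{ORW} W. Ogden, R. J. Ross, K. Winklmann,
``An `interchange lemma' for context-free languages'', \emph{SIAM J. Comput.}, 14 (1985).

\bibitem{Okhotin} A. Okhotin,
``On the equivalence of linear conjunctive grammars and trellis automata'',
\emph{RAIRO Theor. Inform. Appl.}, 38 (2004).

\bibitem{RR} A. Restivo, C. Reutenauer,
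``Some applications of a theorem of Shirshov to language theory'', \emph{Inform. Control}, 57 (1983).

\bibitem{Seki} H. Seki, T. Matsumura, M. Fujii, T. Kasami,
``On multiple context-free grammars'', \emph{Theoret. Comput. Sci.}, 88 (1991).

\bibitem{Shirshov} A. I. Shirshov,
``On rings with identity relations'', \emph{Mat. Sbornik}, 43 (1957), in Russian.

\end{thebibliography}

\end{document}
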